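\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A metric theory of gravity with torsion in any number of extra dimensions,\\ and its smallest stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shankar, Balaraman and Wali used torsion to hide one extra dimension. They found positive mass naked singularities, labelled by a mass $M$ and a parameter $c<0$, and asked whether these can be the exteriors of arbitrarily small stars. We extend the theory to any number of compact extra dimensions without imposing a cylindrical condition. When the extra-dimensional stress is isotropic, the field equations reduce exactly to four dimensional equations for the metric and the hidden volume. For asymptotically flat solutions, these do not depend on the number of dimensions. We then find necessary and sufficient conditions for a smooth static star of given radius and exterior to exist, for three classes of matter. Arbitrarily small stars obeying the null energy condition exist if and only if $c\le-1$. They can be made of a perfect fluid with non-negative pressure if and only if $c\le-(5+\sqrt5)/2$. Both ranges include the exteriors that are close to Schwarzschild at large distances. In contrast, a star with non-negative density has radius greater than $M/2$.
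\end{abstract}

\maketitle

\section{Introduction}

In general relativity (GR), the mass of a static spherical body limits how small it can be. The surface must lie outside the Schwarzschild radius $2M$, and conditions on the matter push it farther out \cite{Buchdahl,Bondi,Andreasson,KS}. In a theory whose vacuum solutions have no horizon, the first obstacle disappears. It is replaced by a naked singularity, and one would like to know whether regular matter can take the place of that singularity.

Shankar, Balaraman and Wali \cite{SBW}, building on \cite{MPLA}, constructed such a theory. They constrained the connection of a five dimensional (5D) space-time so that motion along the fifth dimension cannot influence 4D geodesics. The constraints fix the torsion in terms of the metric. Assuming that no field depends on the fifth coordinate (the cylindrical condition), they obtained oscillating universes, studied further in \cite{ShankarCosmo}, and positive mass naked singularities labelled by $M$ and a number $c<0$. They closed with two problems: to extend the theory to many extra dimensions, and to decide whether their vacuum solutions can surround arbitrarily small static stars.

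The closest work on the second problem is due to Shankar \cite{ShankarShell}. He studied infinitely thin shells with flat interiors, and found numerically that the sum of surface density and surface pressure stays non-negative at all radii when $c\le-1$. This tests the null energy condition (NEC) along directions tangent to the shell. However, the surface density of his small shells is negative, so the NEC fails for radial null vectors. The stress tensor is also a delta function, whereas \cite{SBW} asks for a finite one. In scalar-tensor and torsion-free Kaluza-Klein theories, radii below $2M$ are known to be possible \cite{TKW,PdL}. In particular, Tsuchida, Kawamura and Watanabe \cite{TKW} derived necessary conditions of Buchdahl type for fluids with a positive, decreasing effective density.

In this paper we solve both problems. With several extra dimensions the constraints no longer fix the torsion, but the action principle removes the ambiguity from the field equations. For stars, we obtain conditions on the radius that are both necessary and sufficient, with no monotonicity assumption. The stars are smooth and their stress tensor is conserved. The construction borrows Bondi's idea of a thin dense layer resting on a core of negative density \cite{Bondi}, which was developed into anti-de Sitter (AdS) stars in \cite{Arrechea}. In GR that idea brings the radius down to $2M$. Here a second layer, which sources the hidden volume, brings it down to zero.

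Sections II and III describe the geometry and solve the constraints. Section IV derives the field equations, and section V specializes them to static spherical symmetry. Section VI states and proves the existence criteria for stars. The last section discusses the results and what they leave open.

\section{General framework of the $(4+n)$D geometry}

Let space-time be the product of a connected 4D manifold, with coordinates $x^\mu$, and a compact connected $n$-manifold $\mathcal K$ without boundary, with coordinates $y^a$. The indices $i,j,k$ run over all coordinates. We write the metric as
\begin{equation}
\mathbf g=g_{\mu\nu}dx^\mu dx^\nu+h_{ab}(dy^a+A^a_\mu dx^\mu)(dy^b+A^b_\nu dx^\nu),
\end{equation}
where every field may depend on both $x$ and $y$, and $h_{ab}$ is non-degenerate. We call the vectors $\partial_a$ vertical. Orthogonal to them are the horizontal vectors $e_\mu=\partial_\mu-A^a_\mu\partial_a$. The inverse metric is $g^{\mu\nu}e_\mu e_\nu+h^{ab}\partial_a\partial_b$, so $\mathbf g^{\mu\nu}=g^{\mu\nu}$ and $\sqrt{|\mathbf g|}=\sqrt{-g}\sqrt{|h|}$.

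The connection is defined by $\tilde\nabla_j\partial_k=\tilde\Gamma^i{}_{jk}\partial_i$. It obeys the metricity condition $\tilde\nabla\mathbf g=0$ and has torsion $T^i{}_{jk}=\tilde\Gamma^i{}_{jk}-\tilde\Gamma^i{}_{kj}$. The symbols $\Gamma$, $\nabla$, $R$ and $G_{\mu\nu}$ refer to the Levi-Civita connection of $g$. The symbols $\hat\Gamma$, $D$, $R_h$ and $G_{ab}$ refer to that of $h$ at fixed $x$. Spheres have positive scalar curvature in our convention, which is opposite to that of \cite{SBW}, and we absorb $8\pi$ times Newton's constant into the stress tensor.

\section{Constraints on the connection}

The constraints of \cite{SBW}, imposed on every extra dimension, are
\begin{equation}
\text{(i)}\quad T^\lambda{}_{\mu\nu}=0,\qquad\qquad
\text{(ii)}\quad\tilde\Gamma^\lambda{}_{ia}=\tilde\Gamma^\lambda{}_{ai}=0 .
\end{equation}
By (ii), the condition $\tilde\nabla_i\mathbf g^{\mu\nu}=0$ reads
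$\partial_ig^{\mu\nu}+\tilde\Gamma^\mu{}_{i\lambda}g^{\lambda\nu}+\tilde\Gamma^\nu{}_{i\lambda}g^{\mu\lambda}=0$.
Taking $i=a$, and then taking $i$ four dimensional and using (i), we find
\begin{equation}
\partial_ag_{\mu\nu}=0,\qquad\tilde\Gamma^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}.
\label{cyl}
\end{equation}
Hence the geodesics of $\tilde\nabla$ project to those of $g$.

Constraint (ii) also says that covariant derivatives of vertical vectors are vertical. By metricity, those of horizontal vectors are horizontal, and therefore
\begin{equation}
\tilde\nabla_{e_\mu}e_\nu=\Gamma^\lambda{}_{\mu\nu}e_\lambda,\qquad\tilde\nabla_ae_\nu=0 .
\label{hor}
\end{equation}
The remaining derivatives can always be written as
\begin{equation}
\tilde\nabla_b\partial_c=(\hat\Gamma^a{}_{bc}+C^a{}_{bc})\partial_a,\qquad
\tilde\nabla_{e_\mu}\partial_c=(\partial_cA^a_\mu+B_\mu{}^a{}_c+C^a{}_{\mu c})\partial_a,
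\label{ver}
\end{equation}
where $B_{\mu ab}=\frac12(\partial_\mu h_{ab}-\mathcal L_{A_\mu}h_{ab})$ and $\mathcal L$ is the Lie derivative on $\mathcal K$. Metricity is then equivalent to $C_{aic}=-C_{cia}$. Conversely, if $\partial_ag_{\mu\nu}=0$, eqs.~\ref{hor} and \ref{ver} with any such $C$ define a metric connection obeying (i) and (ii). This is therefore the general solution of the constraints.

It contains $(4+n)n(n-1)/2$ free functions, so the uniqueness found in \cite{SBW} is special to $n=1$. The choice $C=0$ is the adapted connection familiar from the geometry of foliations \cite{Hladky,Baudoin}. For general $C$, the Ricci scalar is (see Appendix A)
\begin{equation}
\tilde R=R+R_h+2D_av^a+\mathcal Q,\qquad
v_a=h^{bc}C_{abc},\qquad\mathcal Q=-v_av^a-C_{abc}C^{cab}.
\label{Rtilde}
\end{equation}
The quadratic form $\mathcal Q$ vanishes identically for $n\le2$ and is non-degenerate for $n\ge3$.

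\section{Action principle and modified Einstein equations}

We take the action $\frac12\int\tilde R\sqrt{|\mathbf g|}\,d^4x\,d^ny$, and add matter that does not couple to the connection and has stress tensor $\mathbf\Sigma$. We vary the fields that the constraints leave free, namely $C$, $A$, $h$ and $g_{\mu\nu}(x)$.

The divergence in eq.~\ref{Rtilde} integrates to zero over $\mathcal K$. For $n\ge3$, varying $C_{abc}$ gives $C_{abc}=0$. For $n\le2$ these components are absent from the action, as is $C_{a\mu c}$ for every $n$. We may thus set $C=0$ without changing any field equation, and the theory is purely metric for all $n$.

Define the hidden volume and the mean hidden curvature by
\begin{equation}
\Phi(x)=\int_{\mathcal K}\sqrt{|h|}\,d^ny,\qquad
\bar R_h(x)=\frac1\Phi\int_{\mathcal K}R_h\sqrt{|h|}\,d^ny ,
\end{equation}
and let $\Sigma_{\mu\nu}$ be the same average of $\mathbf\Sigma(e_\mu,e_\nu)$. The gravitational action becomes $\frac12\int\Phi(R+\bar R_h)\sqrt{-g}\,d^4x$. Varying $A$ gives $\mathbf\Sigma(e_\mu,\partial_a)=0$. Varying $h$ and $g$ gives
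\begin{equation}
G_{ab}-\tfrac12Rh_{ab}=\mathbf\Sigma_{ab},\qquad
G_{\mu\nu}-H_{\mu\nu}-\tfrac12\bar R_hg_{\mu\nu}=\Sigma_{\mu\nu},
\end{equation}
where $H_{\mu\nu}=\Phi^{-1}(\nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\Box\Phi)$. The second equation is averaged over $\mathcal K$ because, by eq.~\ref{cyl}, $\delta g^{\mu\nu}$ cannot depend on $y$.

Suppose now that the extra-dimensional stress is isotropic, $\mathbf\Sigma_{ab}=p_\perp h_{ab}$. This is automatic in vacuum and for $n=1$. Then $G_{ab}=\kappa h_{ab}$ with $\kappa=p_\perp+R/2$. The Bianchi identity makes $\kappa$ independent of $y$, and the trace gives $2\kappa=-(1-2/n)\bar R_h$. The variation formula for the total scalar curvature now yields
\begin{equation}
\partial_\mu(\Phi\bar R_h)=-\int_{\mathcal K}G^{ab}\,\partial_\mu h_{ab}\sqrt{|h|}\,d^ny
=-2\kappa\,\partial_\mu\Phi=\Big(1-\frac2n\Big)\bar R_h\,\partial_\mu\Phi .
\end{equation}
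Hence $Y=\bar R_h\Phi^{2/n}$ is a constant, and the field equations reduce to
\begin{equation}
G_{\mu\nu}-H_{\mu\nu}-\tfrac12Y\Phi^{-2/n}g_{\mu\nu}=\Sigma_{\mu\nu},\qquad
R+\Big(1-\frac2n\Big)Y\Phi^{-2/n}=-2p_\perp .
\label{reduced}
\end{equation}
No modes have been discarded in this reduction. Conversely, if $\mathcal K$ carries a unit volume Einstein metric $h_0$ of scalar curvature $Y$, every solution of eq.~\ref{reduced} lifts to $4+n$ dimensions with $h=\Phi^{2/n}h_0$ and $A=0$. We note three consequences.

1) For $n=1$ we have $Y=0$. For two space-like extra dimensions, $Y$ is $4\pi$ times the Euler characteristic of $\mathcal K$.

2) The vacuum equations follow from the Lagrangian $\Phi R+Y\Phi^{1-2/n}$. For $Y=0$ this is Brans-Dicke theory with $\omega=0$ \cite{BD}. For $n\ge3$ and $Y\ne0$, eliminating $\Phi$ gives $f(R)$ gravity with $f\propto|R|^{1-n/2}$.

3) If $G_{\mu\nu}$, $H_{\mu\nu}$ and $\Sigma_{\mu\nu}$ vanish at infinity while $\Phi$ tends to a positive constant, then $Y=0$. Asymptotically flat solutions therefore obey
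\begin{equation}
G_{\mu\nu}-H_{\mu\nu}=\Sigma_{\mu\nu}
\label{EE}
\end{equation}
for every $n$. This is the equation obtained in \cite{SBW} for $n=1$ under the cylindrical condition.

From here on we study eq.~\ref{EE}, so the results apply to the original theory and to all of these extensions. As in \cite{SBW}, we require $\nabla^\mu\Sigma_{\mu\nu}=0$ and let the relation $p_\perp=-R/2$ determine the unobservable pressure.

\section{Static spherically symmetric solutions}

\subsection{Field equations}

Write the 4D metric as $-N^2dt^2+d\ell^2+r^2d\Omega^2$, where $N$, $r$ and $\Phi$ depend on $\ell$. Let $\Sigma^\mu{}_\nu=\mathrm{diag}(-\rho,p,q,q)$. With a prime for $d/d\ell$, define
\begin{equation}
U=\frac{rN'}N,\qquad W=r',\qquad Z=\frac{r\Phi'}\Phi,\qquad\Theta=U+W+Z .
\end{equation}
An over-dot will denote $d/ds=r\,d/d\ell$, and we put $(\hat\rho,\hat p,\hat q)=r^2(\rho,p,q)$. The components of eq.~\ref{EE} are
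\begin{align}
\hat\rho&=1-W^2-WZ-Z^2-2\dot W-\dot Z,\nonumber\\
\hat p&=W^2+2UW+2WZ+UZ-1,\label{pdef}\\
\hat q&=\dot U+\dot W+\dot Z+U^2+UZ+Z^2.\nonumber
\end{align}
Introducing $\zeta=-r^2\Box\Phi/\Phi$, we can solve for the derivatives:
\begin{align}
\dot U&=-\Theta U+\hat q+\tfrac12(\hat\rho+\hat p+\zeta),\nonumber\\
\dot W&=\Theta W-W^2+UZ-\tfrac12(\hat\rho+\hat p-\zeta),\label{system}\\
\dot Z&=-\Theta Z-\zeta .\nonumber
\end{align}
Differentiating the expression for $\hat p$ then gives
\begin{equation}
\dot{\hat p}=2W\hat q-U(\hat\rho+\hat p)-\tfrac12Z(\hat\rho+\hat p-2\hat q-3\zeta).
\label{pdot}
\end{equation}
Without its last term, this is the conservation equation. Matter is therefore conserved if and only if
\begin{equation}
Z\,(\hat\rho+\hat p-2\hat q-3\zeta)=0 .
\label{cons}
\end{equation}
In that case $3\zeta=\hat\rho+\hat p-2\hat q$ on the closure of the set where $Z\ne0$, and $\zeta=0$ elsewhere.

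\subsection{The vacuum exterior}

For $M>0$ and $c<0$, let $\gamma=\sqrt{1+c+c^2}$, $\beta=(1+c)/\gamma$, and
\begin{equation}
\Delta(F)=F^2+2(1+c)F+c=(F-F_-)(F-F_+),\qquad F_\pm=-(1+c)\pm\gamma .
\end{equation}
Here $|\beta|<1$. Also $F_-<-1/2$, because $\Delta(-1/2)=-3/4$. The positive mass naked singularities of \cite{SBW} are given, for $F<F_-$, by
\begin{equation}
Z=-\Delta^{-1/2},\qquad U=cZ,\qquad W=FZ,\qquad
r=\frac M{|c|}\,(F_--F)^{\frac{1+\beta}2}(F_+-F)^{\frac{1-\beta}2}.
\label{vac}
\end{equation}
These expressions give $\hat p=0$ and $\dot F=1/Z$, from which eq.~\ref{system} follows with all sources zero. They belong to the known families of \cite{Brans,GP,DO}.

The radius decreases monotonically from infinity to zero as $F$ increases from $-\infty$ to $F_-$. At large $r$ we have $N^2\simeq1-2M/r$ and $g_{rr}\simeq1+2(1+1/c)M/r$. Thus $M$ is the mass measured by distant orbits, and the far field approaches that of Schwarzschild as $c\to-\infty$.

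\section{Static stars}

\subsection{Existence criteria}

By a \emph{star of radius $r_*$} we mean a smooth, static, spherically symmetric solution of eq.~\ref{EE} on $\mathbb R\times\mathbb R^3$, with $N,\Phi>0$ and conserved matter, that agrees with eq.~\ref{vac} outside a sphere of areal radius $r_*$. We put this sphere at $s=0$ and mark values on it with an asterisk. The center is at $s=-\infty$, where smoothness gives
\begin{equation}
U,\ Z,\ W-1=O(r^2).
\label{center}
\end{equation}
We do not assume that $r$ or $\rho$ is monotonic inside. The NEC means $\rho+p\ge0$ and $\rho+q\ge0$.

Our main result is the following. \emph{For every $M>0$, $c<0$ and $r_*>0$, a star in one of the three classes below exists if and only if $F_*=F(r_*)$ satisfies the corresponding criterion.}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l||c|c|}
\hline
Class & Matter & Criterion & Arbitrarily small $r_*$\\ \hline\hline
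1 & $\rho\ge0$ & $(1+2c)F_*+c>1/4$ & never\\ \hline
2 & NEC, $p\ge0$ & $(2+3c)F_*+c>0$ & iff $c\le-1$\\ \hline
3 & NEC, perfect fluid, $q=p\ge0$ & $(2+c)F_*>1$ & iff $c\le-(5+\sqrt5)/2$\\ \hline
\end{tabular}
\end{center}

We also show that the NEC alone requires
\begin{equation}
(1+2c)F_*+c>0 .
\label{NEConly}
\end{equation}
Subsection B proves necessity, subsection C proves sufficiency, and subsection D derives the last column.

\subsection{Necessity of the criteria}

For a constant $\sigma$, let
\begin{equation}
V_\sigma=W-\sigma Z,\qquad Q_\sigma=W-U-3\sigma Z,\qquad X=V_{-1/2}.
\end{equation}
Equations \ref{pdef} and \ref{system} give
\begin{equation}
\dot V_\sigma=\Theta V_\sigma-V_\sigma^2-a_\sigma,\qquad
\dot Q_\sigma=1-\Theta Q_\sigma-b_\sigma,
\label{VQ}
\end{equation}
where
\begin{align}
a_\sigma&=\tfrac12(\hat\rho+\hat p)-(\sigma+\tfrac12)\zeta-(1+2\sigma)UZ-\sigma(\sigma+2)Z^2,\nonumber\\
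b_\sigma&=\hat\rho+\hat q-3\sigma\zeta .
\end{align}

Consider class 1 first. Eliminating $\hat p$ from the equation for $X$, we get
\begin{equation}
2\dot X=1-X^2-\tfrac34Z^2-\hat\rho .
\end{equation}
Suppose $X_*\ge1$. Since $Z_*\ne0$, we have $X>1$ just inside the surface. Then $X$ keeps increasing inward, which contradicts $X\to1$ at the center. Hence $0<X_*<1$. Since $1-X_*^2=Z_*^2[(1+2c)F_*+c-1/4]$, this is the first criterion. It expresses positivity of the mass function of the conformal metric $\Phi g$, and in that form its necessity already appears in eq.~(3.31) of \cite{TKW}.

Now assume the NEC. Then $a_{-1/2}=\frac12(\hat\rho+\hat p)+\frac34Z^2\ge0$, so $\dot X\le(\Theta-X)X$. If $X\le0$ anywhere, it stays so all the way outward. But $X_*=(F_*+\frac12)Z_*>0$, and hence $X>0$ throughout the star. We choose
\begin{equation}
(Q,V)=\begin{cases}
(Q_0,\ X)&\text{for the NEC alone},\\
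(Q_0,\ \max\{X,V_0\})&\text{for class 2},\\
(Q_1,\ \max\{X,V_1\})&\text{for class 3}.
\end{cases}
\end{equation}
Each maximum equals $X$ where $Z\ge0$, and equals its second argument where $Z<0$. The function $V$ is positive and locally Lipschitz. Let $b$ be the $b_\sigma$ belonging to $Q$, and let $a$ be the $a_\sigma$ belonging to the branch of $V$ just specified. By eq.~\ref{VQ}, the function $E=QV-1$ obeys, almost everywhere,
\begin{equation}
\dot E=-VE-Vb-Qa .
\label{Edot}
\end{equation}
We claim that in all three cases
\begin{equation}
b\ge0,\qquad a\ge-2\max\{E,0\}.
\label{claim}
\end{equation}
The NEC gives $b_0\ge0$ and $a_{-1/2}\ge0$. It remains to check $b_1$, and to check $a_0$ and $a_1$ where $Z<0$.

1) In class 2, where $Z<0$, eq.~\ref{cons} gives $a_0=\frac13(\hat\rho+\hat q+\hat p)-UZ\ge-UZ$. This is non-negative if $U\ge0$. If $U<0$, we write $\hat p=E+3UW+2WZ+UZ$. Using $\hat p\ge0$ and $W>-Z/2>0$, we find
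\begin{equation}
E\ge-3UW-UZ\ge\tfrac12UZ .
\end{equation}
Hence $a_0\ge-2E$.

2) In class 3, eq.~\ref{cons} says that at each point either $3\zeta=\hat\rho-\hat p$ or $\zeta=0$. Accordingly $b_1$ equals $2\hat p$ or $\hat\rho+\hat p$, and both are non-negative. Moreover, eq.~\ref{system} gives
\begin{equation}
\frac1{Nr\Phi}\frac d{ds}\big[Nr\Phi\,(U+Z)\big]=\hat p+\tfrac12(\hat\rho+\hat p-\zeta).
\end{equation}
The right side equals $(\hat\rho+5\hat p)/3$ or $(\hat\rho+3\hat p)/2$, and again both are non-negative. Integrating from the center gives $U+Z\ge0$. Where $Z<0$ we therefore have $a_1=\hat p-3Z(U+Z)\ge0$.

This proves eq.~\ref{claim}. Suppose now that $E(s_1)>0$ at some point. Wherever $E>0$ we have $Q>0$, so eqs.~\ref{Edot} and \ref{claim} give $\dot E\le(2Q-V)E$. Integrating inward, we see that $E$ stays positive and
\begin{equation}
E(s)\ge E(s_1)\exp\Big[-\int_s^{s_1}(2Q-V)\,ds\Big]\qquad\text{for all }s<s_1 .
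\end{equation}
By eq.~\ref{center}, $2Q-V=\dot r/r+O(r^2)$, and the error term is integrable in $s$. Near the center, $E$ is then bounded below by a positive multiple of $r$. This contradicts $E=O(r^2)$. Hence $E\le0$ throughout the star.

At the surface, eq.~\ref{vac} gives, in the three cases respectively,
\begin{equation}
-\frac{E_*}{Z_*^2}=\begin{cases}
\Delta_*-(F_*-c)(F_*+\frac12)&=\ \frac32[(1+2c)F_*+c],\\
\Delta_*-(F_*-c)F_*&=\ (2+3c)F_*+c,\\
\Delta_*-(F_*-c-3)(F_*-1)&=\ 3[(2+c)F_*-1].
\end{cases}
\label{Estar}
\end{equation}
It remains to exclude $E_*=0$. At the surface $b=0$, and $a/Z_*^2$ equals $3/4$, $-c$ and $-3(1+c)$ respectively. All three are positive, the last because $E_*\le0$ forces $c<-2$. So $E_*=0$ would imply $\dot E_*<0$, making $E$ positive just inside. This proves eq.~\ref{NEConly} and the necessity of the second and third criteria.

\subsection{Construction of the stars}

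Assume the relevant criterion, and take $\sigma=-\frac12,\,0,\,1$ for classes 1, 2, 3 respectively. We integrate eq.~\ref{system} inward from the surface through two layers of small but finite thickness. The outer layer brings $Z$ to zero. The inner layer joins the solution to a core, which is flat in class 1 and AdS in classes 2 and 3.

Let $\chi$ be a smooth function of unit integral that is positive on $(-1,0)$ and zero elsewhere. For $\varepsilon>0$, put $\tau=s/\varepsilon$ and prescribe
\begin{align}
\zeta&=k_0\,\chi(\tau)/\varepsilon,\qquad\xi=\chi(\tau+1)/\varepsilon,\nonumber\\
\hat\rho&=(2\eta-1)\hat p+(1+2\sigma)\zeta+k_1\xi,\label{matter}\\
\hat q&=\hat p+(\sigma-1)\zeta+k_2\xi .\nonumber
\end{align}
Here $\hat p$ is the polynomial in eq.~\ref{pdef}, and the constants $k_i$ are still to be chosen. For a flat core we set $\eta\equiv1$. For an AdS core we set $k_2=0$ and $\eta(\tau)=\int_{-\infty}^\tau\chi(u+1)\,du$, so that $\eta=1$ for $\tau\ge-1$ and $\eta=0$ for $\tau\le-2$.

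With these sources, eq.~\ref{system} is a smooth system of ordinary differential equations on the whole line. For $s\ge0$ it is solved by the vacuum exterior. Its continuation inward determines a smooth metric and a smooth $\Phi$ through $\dot N=UN$, $\dot r=Wr$, $\dot\Phi=Z\Phi$ and $\dot\ell=r$.

1) \emph{The limiting solution.} In the variable $\tau$ the system reads
\begin{equation}
\frac d{d\tau}(U,W,Z)=k_0\chi(\tau)\,(2\sigma,-\sigma,-1)
+\chi(\tau+1)\,\big(\tfrac12k_1+k_2,-\tfrac12k_1,0\big)+\varepsilon\,\mathcal P ,
\end{equation}
where $\mathcal P$ is a polynomial in $(U,W,Z)$ with coefficients smooth in $\tau$. Near $\varepsilon=0$, the solution therefore exists on $-2\le\tau\le0$ and depends smoothly on $\varepsilon$ and the $k_i$.

At $\varepsilon=0$ we have $Z(-2)=Z_*+k_0$, so we take $k_0=-Z_*>0$. The solution then traces two straight segments. The first ends at $(U_1,W_1,0)$ when $\tau=-1$, and the second at $(U_2,W_2,0)$ when $\tau=-2$, where
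\begin{align}
U_1&=(c+2\sigma)Z_*,&W_1&=(F_*-\sigma)Z_*,\nonumber\\
U_2&=U_1-\tfrac12k_1-k_2,&W_2&=W_1+\tfrac12k_1 .
\end{align}
At the junction,
\begin{equation}
\hat p_1=Z_*^2\,[\,2(\sigma-1)F_*-(1+2\sigma)c-3\sigma^2\,].
\end{equation}
The numbers $U_1$, $W_1$ and $\hat p_1$ are positive, since $F_*<-\frac12$, $c<0$, and $c<-2$ when $\sigma=1$. Because $\hat p=(U+W)^2-U^2-1$ when $Z=0$, we also have $U_1+W_1>1$.

2) \emph{The AdS core.} Let $r=L\sinh(\ell/L)$, $N\propto\cosh(\ell/L)$, and let $\Phi$ be constant. This solution has a smooth center and $p=q=-\rho=3/L^2$, so it solves our system for $\tau\le-2$. It sweeps out the curve $Z=0$, $(W-U)W=1$, $W>1$. To reach that curve at $\varepsilon=0$ we need
\begin{equation}
(W_1-U_1+k_1)\,(W_1+\tfrac12k_1)=1 .
\end{equation}
At $k_1=0$ the left side is the surface value of $Q_\sigma V_\sigma$. The criterion says precisely that this is less than 1. The quadratic equation therefore has a simple positive root $k_1$. From $2W_2-1/W_2=U_2+W_2=U_1+W_1>1$ we get $W_2>1$ and $U_2>0$.

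The Jacobian of $\big(Z,(W-U)W\big)$ at $\tau=-2$ with respect to $(k_0,k_1)$ is triangular and invertible. By the implicit function theorem, for every small $\varepsilon>0$ there are nearby $k_0,k_1>0$ for which the solution reaches the AdS curve exactly. By uniqueness it is AdS from there to the center.

3) \emph{The flat core.} Flat space is the constant solution $(U,W,Z)=(0,1,0)$. At $\varepsilon=0$ it is reached when
\begin{equation}
k_1=2(1-W_1),\qquad k_2=U_1+W_1-1>0 .
\label{flatk}
\end{equation}
The end point is an invertible affine function of $(k_0,k_1,k_2)$, so the implicit function theorem applies again. In class 1 we have $W_1=X_*<1$, and so $k_1>0$.

4) \emph{Conservation.} For $\tau\le-1$ we have $\dot Z=-\Theta Z$, so $Z(-2)=0$ implies $Z\equiv0$ there. For $\tau\ge-1$, eq.~\ref{matter} gives $\hat\rho+\hat p-2\hat q=3\zeta$. Thus eq.~\ref{cons} holds everywhere, and the solution is a star.

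5) \emph{Sign of the pressure.} Equation \ref{pdot} becomes
\begin{equation}
\dot{\hat p}=2(W-\eta U)\,\hat p-[\,2(1-\sigma)W+(1+2\sigma)U\,]\,\zeta+(2Wk_2-Uk_1)\,\xi .
\label{pdot2}
\end{equation}
In the outer layer $U$ and $W$ are positive for small $\varepsilon$, and hence so is the square bracket. Since $\hat p=0$ at the surface, $\hat p>0$ inside this layer.

In the inner layer with an AdS core, the limiting solution has $U+W$ constant and $0<U\le U_1$. Hence $\hat p\ge\hat p_1>0$, and positivity persists for small $\varepsilon$.

In the inner layer with a flat core, parametrize the limiting segment linearly by $u\in[0,1]$, starting at the core. Then $\hat p=2k_2u(1-u)+\hat p_1u^2$, which is positive for $\tau>-2$. Choose $\delta>0$ so that $2Wk_2-Uk_1>0$ on $[-2,-2+\delta]$ for all small $\varepsilon$. On that interval, eq.~\ref{pdot2} and $\hat p(-2)=0$ give $\hat p\ge0$. On the rest of the layer $\hat p>0$ by continuity in $\varepsilon$.

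6) \emph{Energy conditions.} We now know that $\hat p\ge0$ everywhere. In class 1, $\hat\rho=\hat p+k_1\xi\ge0$. In classes 2 and 3,
\begin{equation}
\hat\rho+\hat p=2\eta\hat p+(1+2\sigma)\zeta+k_1\xi\ge0,\qquad
\hat\rho+\hat q=2\eta\hat p+3\sigma\zeta+k_1\xi\ge0 .
\end{equation}
In class 3 we also have $\hat q=\hat p$. This completes the proof of sufficiency.

\subsection{How small a star can be}

1) As $r_*\to0$ we have $F_*\to F_-$ and $\Delta_*\to0$. In each product in eq.~\ref{Estar}, the second factor has a negative limit. Arbitrarily small stars therefore require $F_-\ge c$ under the NEC, and $F_-\ge c+3$ in class 3. The first condition reads $-(1+2c)\ge\gamma$, which is equivalent to $c\le-1$. The second reads $-(4+2c)\ge\gamma$, which is equivalent to $c<-2$ and $c^2+5c+5\ge0$, that is, to
\begin{equation}
c\le-\frac{5+\sqrt5}2 .
\end{equation}

2) Conversely, in these ranges the relevant expression in eq.~\ref{Estar} is a strictly decreasing linear function of $F_*$ that is non-negative at $F_-$. It is thus positive for all $F_*<F_-$, and stars of \emph{every} radius exist. In particular, the threshold $c=-1$ is exact for the NEC whether or not one requires $p\ge0$.

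3) These stars are small in proper radius as well. In the core $\ell\le r$, and the layers add only $O(\varepsilon r_*)$.

4) Class 1 requires $c<-\frac12$. With $z=-(1+2c)$ and $S=\sqrt{z^2+3}$, its criterion is equivalent to (see Appendix B)
\begin{equation}
r_*>r_{\min}=\frac{3M}{2z(1+z)}\left(\frac{S+z}{S-z}\right)^{(z-1)/S}.
\label{rmin}
\end{equation}
This tends to $2M$ as $c\to-\infty$, is about $0.527M$ at $c=-\frac32$, and always exceeds $M/2$. Every star with $r_*\le M/2$ thus contains negative density.

5) Radii below $2M$ do not need negative density or a violation of the NEC. Carry out the flat core construction with $\sigma=0$, so that $(U_1,W_1)=(U_*,W_*)$ and
\begin{equation}
\hat\rho=\hat p+\zeta+k_1\xi,\qquad\hat q=\hat p-\zeta+k_2\xi .
\end{equation}
The dominant energy condition $\rho\ge|p|,|q|$ holds if $k_2<k_1$. By eq.~\ref{flatk}, this is so for small $\varepsilon$ when $U_*+3W_*<3$. For $c=-3$ that inequality is $F_*<-2$, or
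\begin{equation}
r_*>M\left(\frac{4+\sqrt7}3\right)^{2/\sqrt7}\approx1.82\,M .
\end{equation}

\section{Summary and Discussion}

Torsion can hide any number of compact extra dimensions. For $n\ge2$ the constraints leave part of the connection free, but that part either vanishes by the field equations or drops out of them. With isotropic extra-dimensional stress, the hidden geometry acts on 4D gravity only through its volume and one constant. The constant vanishes for isolated systems. The 4D equation of \cite{SBW} therefore needs neither the cylindrical condition nor the restriction to five dimensions.

For that equation we have determined exactly which radii are possible for three classes of stars. If $c\le-1$, the naked singularity can be cut out at any radius and replaced by smooth, conserved matter obeying the NEC in all null directions. If $-1<c<0$, this is impossible at small radii. The value $c=-1$, seen numerically for thin shells in \cite{ShankarShell}, is thus the exact threshold among all smooth static spherical interiors. Perfect fluids with non-negative pressure have a second threshold, $c=-(5+\sqrt5)/2$. Exteriors with a nearly Schwarzschild far field have $|c|\gg1$ and admit both kinds of star. The price is negative density, which eq.~\ref{rmin} shows to be unavoidable.

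These are existence results. We have not prescribed an equation of state, examined stability, or shown that collapse produces such stars. We have also not found the exact minimum radius under the weak or dominant energy condition, or under the NEC alone when $-1<c<0$. The cosmology of eq.~\ref{reduced} with $Y\ne0$, which has no 5D counterpart, remains to be studied.

\appendix

\section{Computing the Ricci scalar}

We derive eq.~\ref{Rtilde} and the stated properties of $\mathcal Q$.

\textbf{Proof:} Use the frame $(e_\mu,\partial_a)$, in which the metric is block diagonal. The connection, and hence the curvature operator, preserves the horizontal and vertical subspaces. Only curvature components with four horizontal indices or four vertical indices can therefore contribute to $\tilde R$.

The bracket $[e_\mu,e_\nu]$ is vertical, $\tilde\nabla_ae_\lambda=0$, and $\Gamma$ is independent of $y$. The horizontal components are thus those of the Riemann tensor of $g$, and they contribute $R$.

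The vertical components are those of the connection $\hat\Gamma+C$ on $\mathcal K$. They contribute
\begin{equation}
R_h+h^{bc}\big(D_aC^a{}_{bc}-D_bC^a{}_{ac}+C^a{}_{ad}C^d{}_{bc}-C^a{}_{bd}C^d{}_{ac}\big).
\end{equation}
Since $C^a{}_{ac}=-v_c$, this equals $R_h+2D_av^a+\mathcal Q$.

For $n=1$ we have $C=0$. For $n\ge2$, use the orthogonal decomposition
\begin{equation}
C_{abc}=\frac{v_ah_{bc}-v_ch_{ab}}{n-1}+w_{abc}+t_{abc},
\end{equation}
where $w_{abc}=C_{[abc]}$, and $t$ is traceless with vanishing cyclic sum. Contracting $C_{abc}+C_{bca}+C_{cab}=3w_{abc}$ with $C^{abc}$ gives $C^2+2C_{abc}C^{cab}=3w^2$, where a square denotes full contraction. Also $C^2=2v^2/(n-1)+w^2+t^2$. Hence
\begin{equation}
\mathcal Q=-\frac{n-2}{n-1}\,v^2-w^2+\frac12\,t^2 .
\end{equation}
For $n=2$ the tensors $w$ and $t$ vanish, so $\mathcal Q=0$. For $n\ge3$ all three coefficients are non-zero, so $\mathcal Q$ is non-degenerate.

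\section{Computing the minimum radius for non-negative density}

We derive eq.~\ref{rmin} and show that $r_{\min}>M/2$.

\textbf{Proof:} The first criterion is $F_*<F_1=-\frac12-\frac3{4z}$. We have $|c|=(1+z)/2$, $\gamma=S/2$, $\beta=(1-z)/S$ and $F_\pm-F_1=(S\pm z)^2/(4z)$. Substituting in eq.~\ref{vac} and using $S^2-z^2=3$ gives eq.~\ref{rmin}.

Let $\Lambda=\ln\frac{S+z}{S-z}=2\,\mathrm{arsinh}(z/\sqrt3)$ and $\psi=\ln(2r_{\min}/M)$. Then
\begin{equation}
\psi=\frac{(z-1)\Lambda}S-\ln\frac{z(1+z)}3,\qquad
\frac{d\psi}{dz}=\frac{z+3}{S^3}(\Lambda-m),\qquad
m=\frac Sz\left[1+\frac{4z}{(z+1)(z+3)}\right].
\end{equation}
We show that $\psi>0$ on three intervals.

For $0<z\le1$, we have $\Lambda/S\le2z/3$, so $\psi\ge-\frac16+\ln\frac32>0$.

For $1\le z\le2$, we have $m\ge3\sqrt7/4>1.98$ and $\Lambda\le\Lambda(2)=1.973\ldots$. Hence $\psi$ decreases on this interval, and $\psi\ge\psi(2)=0.052\ldots$.

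For $z\ge2$, the function $\Lambda-m$ increases. It exceeds $-0.06$ at $z=2$ and is positive at $z=3$. Since $(z+3)/S^3<0.27$, we have $d\psi/dz>-0.02$ on $[2,3]$ and $d\psi/dz>0$ beyond. Hence $\psi>0.03$.

\end{document}
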